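\documentclass[10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{cite}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{example}{Example}

\begin{document}

\title{The Fundamental Limit of Quadratic Classification with Singular Covariance Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that we must decide whether an $M$ dimensional Gaussian vector is noise of unknown covariance $\Sigma$, or the same noise plus a random signal along an unknown vector $b$. We are given $N_0$ examples of the first kind and $N_1$ of the second. If these numbers are smaller than $M$, both sample covariance matrices are singular and the usual likelihood ratio cannot be formed. We determine the smallest error probability of any rotation--invariant classifier when $M$, $N_0$ and $N_1$ grow proportionally, for an arbitrary well--conditioned $\Sigma$ and an arbitrary alignment of $b$ with its eigenvectors. The limit is the error probability of a test between the scalar laws $\mathcal{N}(0,1)$ and $\mathcal{N}(0,1+r_*)$, where $r_*$ is given by one explicit equation. There is a phase transition: it is possible to do better than guessing exactly when the $\chi^2$ divergence between two explicit spectral measures exceeds the limit of $N_1/N_0$. The lower bound holds even for classifiers that are tuned with knowledge of $\Sigma$ and $b$. It is attained by a polynomial time classifier that knows neither, and that reads its decision from one eigenvector of a compressed function of the pooled Gram matrix. The number $r_*$ also gives the best possible estimate of the signal waveform, and it bounds the output signal--to--noise ratio of blind beamformers.
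\end{abstract}

\section{Introduction}

A covariance matrix is usually estimated in order to make a decision. When there are fewer samples than dimensions the sample covariance has no inverse, and some substitute must enter the decision rule. Marzetta, Tucci and Simon \cite{MTS} proposed to compress the sample covariance to a Haar distributed subspace of dimension $L$, invert it there, and average over the subspace. They used the resulting matrix, $\mathrm{invcov}_L$, to design a quadratic classifier from training data, and they asked how the free parameter $L$ should be chosen. It is now known that $\mathrm{invcov}_L$ is asymptotically a form of diagonal loading \cite{LeJeune}, and that nonlinear corrections of the eigenvalues do better for matrix losses \cite{LP}.

Behind the choice of $L$, or of any other regularization, lies a more basic question. How well can one classify from such data by any method at all? We answer it for the standard model of array processing, a signal of rank one in colored noise. The conventional treatment of this model whitens the signal--bearing samples with the sample covariance of the noise--only samples. Its limits are well understood \cite{NS}, \cite{JO}, but it needs more noise--only samples than dimensions. Indeed, if the total number of samples is at most $M$, an invertible linear map carries any generic data set to any other, so a rule invariant under all such maps can only guess.

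We consider the much larger class of rules invariant under rotations. It contains the classifiers built from $\mathrm{invcov}_L$, diagonal loading and nonlinear shrinkage. We find the exact asymptotic error probability of the best rule in this class, locate its phase transition, and construct one rule that attains it for all $\Sigma$ and $b$. The construction does not estimate either inverse covariance. It pools the samples, applies a function to their Gram matrix, and compresses the result to the coordinates of one class. By rotation invariance this is a Haar compression up to rank one, and the optimal error is governed by an equation that appears in \cite{MTS}.

All data are real. We write $A^T$ for the transpose, $\bar A$ for the entrywise conjugate, $\Tr$ for the non--normalized trace, and $u\cdot v=u^Tv$, without conjugation. The Euclidean norm is $|u|$ and the operator norm is $\|A\|$. The letter $C$ denotes constants that do not depend on the sample size.

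\section{New Approach to Classification with Singular Covariances}

\subsection{Notation and Gram matrix}

Class $0$ has law $\mathcal{N}(0,\Sigma)$ and class $1$ has law $\mathcal{N}(0,\Sigma+bb^T)$, on $\R^M$. We observe $N_j$ independent training vectors from class $j$, and one test vector which belongs to either class with probability $1/2$. Let $n=N_0+N_1+1$ and let $X$ be the $M\times n$ matrix of all these vectors, with the test vector last. The pooled Gram matrix is
\begin{equation}
G=\frac1nX^TX .
\end{equation}
Let $E\subset\{1,\dots,n\}$ consist of the class $1$ training indices together with $n$, and put $L=N_1+1$. For an $n\times n$ matrix $A$ we denote by $A_E$ its $L\times L$ principal submatrix on $E$.

We assume throughout that, as $n\to\infty$,
\begin{enumerate}
\item $M/n\to\gamma\in(0,\infty)$ and $N_1/n\to p\in(0,1)$;
\item the eigenvalues $\tau_i$ of $\Sigma$ stay in a fixed compact subset of $(0,\infty)$, and their empirical distribution converges to $H$;
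\item if $w_i$ are the corresponding unit eigenvectors, then $\sum_i(b\cdot w_i)^2\delta_{\tau_i}$ converges weakly to a finite measure $\nu$.
\end{enumerate}
We put $q=1-p$ and $\theta=b^T\Sigma^{-1}b$, and we use the same letter for the limit of $\theta$. There is no restriction on $\gamma$, so both sample covariances may be singular.

\subsection{Invariant classifiers}

A classifier, possibly randomized, is \emph{invariant} if its behavior does not change when $X$ is replaced by $OX$ for an orthogonal $O$. Equivalently, its probability of declaring class $1$ is a function $D(G)\in[0,1]$. We allow this function to depend on $\Sigma$ and $b$ in any way. Its error probability is denoted by $P_e(D)$.

Invariance expresses the absence of a preferred coordinate system. Any classifier becomes invariant when it is applied to randomly rotated data. Hence a lower bound for invariant classifiers holds for \emph{every} classifier on average over the orientation of $(\Sigma,b)$.

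\subsection{Two limiting spectral measures}

Let $\rho$ be the Mar\v{c}enko--Pastur limit of the eigenvalue distribution of $G$. Its Stieltjes transform $m(\zeta)=\int(x-\zeta)^{-1}d\rho(x)$ is the solution in the upper half plane of
\begin{equation}\label{MP}
\zeta=-\frac1m+\gamma\int\frac{\tau\,dH(\tau)}{1+\tau m}.
\end{equation}
Let $\mu$ be the probability measure whose Stieltjes transform satisfies
\begin{equation}\label{mudef}
\frac{1}{m_\mu(\zeta)}=\frac1{m(\zeta)}+p\int\frac{d\nu(\tau)}{1+\tau m(\zeta)} .
\end{equation}
Lemma \ref{limits} shows that $\mu$ describes how the unobserved signal amplitudes are spread over the eigenvectors of $G$. It also shows that the density
$$
\psi=\frac{d\rho}{d\mu}
$$
exists and is at most $1+p\theta$. Where $\rho$ has positive density, the imaginary part of (\ref{mudef}) gives, with $m=m(x+i0)$,
\begin{equation}\label{psi}
\psi(x)=\frac{\big|1+pm\int(1+\tau m)^{-1}d\nu\big|^2}{1+p|m|^2\int\tau|1+\tau m|^{-2}d\nu}.
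\end{equation}
If $\gamma<1$ then $\psi(0)=1+p\theta$, and elsewhere we may take $\psi=0$.

The \emph{attainable signal--to--noise ratio} is
\begin{equation}\label{rstar}
r_*=\max\Big\{r\ge0:\ \int\frac{d\rho}{\psi+qr}\le\frac1{1+r}\Big\}.
\end{equation}
Let $\err(r)$ be the smallest error probability in a test between the equally likely laws $\mathcal{N}(0,1)$ and $\mathcal{N}(0,1+r)$. Thus $\err(0)=1/2$, and for $r>0$
$$
\err(r)=\tfrac12\PP\big(g^2\le c(r)\big)+\tfrac12\PP\big(g^2>(1+r)c(r)\big),
$$
where $g$ is standard normal and $c(r)=r^{-1}\log(1+r)$. This function is continuous and strictly decreasing. If $\Sigma$ and $b$ were known, and invariance were not required, the optimal error would be $\err(\theta)$.

\subsection{The classifier}

Let $\varphi\ge0$ be a bounded continuous function and let $c>0$. The rule $D_{\varphi,c}$ computes a unit eigenvector $u$ for the \emph{smallest} eigenvalue of $\varphi(G)_E$, and
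\begin{equation}\label{rule}
\text{declares class $1$ if }\ Lu_n^2>c.
\end{equation}
It declares class $0$ otherwise, and also when that eigenvalue is not simple. In words, we add the test vector to class $1$ and look at how much of the extreme eigenvector it receives. We will see that the right choices are $\varphi\approx\psi$ and $c=c(r_*)$.

These are unknown, so we select them by validation. Fix an efficiently computable enumeration of the pairs $(\varphi,c)$ in which $c$ is rational and $\varphi$ is piecewise linear with finitely many rational knots and values. Set aside $\lceil\sqrt n\rceil$ training vectors of each class. Train each of the first $n$ rules on the remaining vectors, and apply it separately to each vector that was set aside. The classifier $\widehat D$ is the rule with the fewest mistakes. It is invariant, it uses no knowledge of $\Sigma$ or $b$, and it solves polynomially many eigenvalue problems of size at most $n$.

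\begin{theorem}\label{main}
Under the assumptions above the following hold.
\begin{enumerate}
\item[(a)] Every sequence of invariant classifiers satisfies
$$\liminf P_e(D)\ge\err(r_*).$$
\item[(b)] $P_e(\widehat D)\to\err(r_*)$.
\item[(c)] $r_*>0$ if and only if
\begin{equation}\label{threshold}
\chi^2(\mu\|\rho):=\int\frac{d\mu}{\psi}-1>\frac pq=\lim\frac{N_1}{N_0},
\end{equation}
where the integral is infinite if $\mu(\psi=0)>0$.
\end{enumerate}
\end{theorem}

Section \ref{score} contains the main step of the proof. It shows that the logarithmic gradient of the likelihood of $G$ is asymptotically linear in the signal amplitudes. Section \ref{asymp} analyzes the matrix that appears in this linear form, and Section \ref{exact} deduces the theorem.

\section{Applications}

\subsection{Design of a quadratic classifier from training data}

Part (a) bounds every choice of $L$ in $\mathrm{invcov}_L$, and every other invariant regularization, at once. Part (b) shows that the bound can be reached without being told how to tune. The comparison does not need limiting spectra.

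\begin{cor}\label{uniform}
Fix $C>1$ and consider all problems with
$$
\frac Mn,\ \frac{N_0}n,\ \frac{N_1}n,\ \tau_i\in[C^{-1},C],\qquad |b|\le C .
$$
Then $P_e(\widehat D)-\inf_D P_e(D)\to0$ uniformly as $n\to\infty$, where the infimum is over all invariant classifiers and is taken separately for each problem.
\end{cor}

\begin{IEEEproof}
Any sequence of such problems has a subsequence that satisfies our assumptions. Apply Theorem \ref{main} to it.
\end{IEEEproof}

Plug--in rules can be far from this optimum. Consider a rule $x^TQx>c$, with $Q$ symmetric and $(Q,c)$ computed from the training data, and suppose that $\Tr(Q^2)/\|Q\|^2\to\infty$ in probability. Given the training data, the quadratic form is asymptotically normal under class $0$, with standard deviation of order $(\Tr Q^2)^{1/2}$. The signal changes it by only $O_P(\|Q\|)$. So the error tends to $1/2$, whatever the value of $r_*$. This is what happens when two regularized inverses differ by comparable amounts in many directions.

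\subsection{Waveform estimation and blind beamforming}

A vector of class $1$ is noise plus $y_kb$, with a standard normal amplitude $y_k$. The sequence of amplitudes is the waveform of the source.

\begin{cor}\label{wave}
(i) Suppose that all samples in $E$ belong to class $1$, with waveform $y\in\R^E$. Every unit vector $\hat u\in\R^E$ computed from $G$ satisfies
$$
\frac{(\hat u\cdot y)^2}{|y|^2}\le\frac{r_*}{1+r_*}+o_P(1).
$$
If $r_*>0$, the eigenvector $u$ in (\ref{rule}) attains equality for a suitable sequence $\varphi=\varphi_n$.

(ii) Let $f\ne0$ be a linear filter computed from the training data, such that rotating the data rotates $f$. If its output signal--to--noise ratio $(f\cdot b)^2/f^T\Sigma f$ converges in probability to a constant $r$, then $r\le r_*$.
\end{cor}

The proof is at the end of Section \ref{exact}.

\subsection{Two examples}

\begin{example}
Let $\Sigma=I$. A calculation with (\ref{MP}) and (\ref{psi}) gives
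$$
\psi(x)=1+p\theta-\frac{p\theta x}{\gamma+p\theta},\qquad
r_*=\frac{(\theta^2-\gamma/p)_+}{\theta+\gamma/p}.
$$
Since $\psi$ is affine, (\ref{rule}) is principal component analysis of class $1$. We recover the familiar threshold $|b|^4>M/N_1$ \cite{BBP}, \cite{Paul}. The classifier $\widehat D$ reaches it without knowing that the noise is white.
\end{example}

\begin{example}
For general $\Sigma$, expanding (\ref{MP}) and (\ref{mudef}) at infinity shows that the means of $\mu$ and $\rho$ differ by $p\,\nu(\R)$, and that $\rho$ has variance $\gamma\int\tau^2dH$. By the Cauchy--Schwarz inequality, $\chi^2(\mu\|\rho)$ is at least the square of the first number divided by the second. Hence $\widehat D$ does better than guessing whenever, in the limit,
$$
|b|^4>\Big(\frac1{N_0}+\frac1{N_1}\Big)\Tr(\Sigma^2).
$$
The first example shows that this simple condition is not necessary.
\end{example}

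\subsection{Related research}

\subsubsection{Two--sample spiked models}
Nadakuditi and Silverstein \cite{NS} found the threshold for the top generalized eigenvalue, and Johnstone and Onatski \cite{JO} found the limiting likelihood ratio of all the generalized eigenvalues. Both require $N_0>M$. Contrastive principal component analysis \cite{Abid} is a particular invariant method that does not. Regularized quadratic classifiers are analyzed in \cite{Elkhalil}, and a classifier for spikes over a white background is optimized in \cite{Sifaou}. We know of no earlier lower bound that is sharp over all invariant rules for a general unknown $\Sigma$.

\subsubsection{Spikes in structured noise}
Zhang and Mondelli \cite{ZM} treat correlated noise whose covariances are known. For a spike added to a rotationally invariant symmetric matrix with known spectral law, optimal preprocessing of the eigenvalues was developed by Dudeja, Liu and Ma \cite{DLM} and by Barbier, Camilli, Xu and Mondelli \cite{BCXM}. The idea of using a ratio of two spectral measures as the filter is present in that work, and (\ref{rstar}) has the form of the fixed point equations of vector approximate message passing \cite{VAMP}. Optimality in \cite{DLM} is proved within a class of iterative algorithms. Our lower bound covers all functions of the data, and its proof uses neither message passing nor replicas.

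\subsubsection{Invariant benchmarks}
The best equivariant rule is the Bayes rule for a Haar distributed orientation; see \cite{Yek} for covariance estimation and \cite{Warmuth} for lower bounds in isotropic regression. Optimal choices within the class of spectral filters for linear regression are studied in \cite{Lecoiu}, \cite{Lu}, \cite{Stark}.

\section{Preliminaries on Large Random Matrices}

We use four known results.

\emph{(P1)} Let $K$ be $1/n$ times the sum of $x_kx_k^T$ over $n-1$ independent $\mathcal{N}(0,\Sigma)$ vectors. For $\mathrm{Im}\,\zeta>0$ and deterministic $\Theta$ of bounded trace norm,
$$
\Tr\,\Theta\big[(K-\zeta)^{-1}+\zeta^{-1}(I+m(\zeta)\Sigma)^{-1}\big]\to0
$$
in probability \cite{RM}. The eigenvalue distribution of the corresponding Gram matrix converges to $\rho$ \cite{SB}.

\emph{(P2)} On $(0,\infty)$ the measure $\rho$ has a continuous density, which is analytic on the open set $\mathcal{O}$ where it is positive \cite{SC}. Consequently $m$ and $m'$ are bounded in the upper half plane near each compact subset of $\mathcal{O}$.

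\emph{(P3)} Let $A\ge0$ be a $d\times d$ matrix of bounded norm whose eigenvalue distribution converges to $\pi$. Put
\begin{equation}\label{aF}
a(t)=\int\frac{d\pi(x)}{x+t},\qquad F(t)=\frac q{a(t)}-t,\qquad t>0 .
\end{equation}
Compress $A$ to a uniformly random subspace of dimension $(p+o(1))d$. The eigenvalue distribution of the compression converges in probability to a law $\kappa_0$ such that, for all large $t$,
\begin{equation}\label{free}
\int\frac{d\kappa_0(x)}{x-F(t)}=\frac{a(t)}p .
\end{equation}
This is asymptotic freeness \cite{CS} combined with the rule $R_{\kappa_0}(z)=R_\pi(pz)$ for the $R$--transform of a free compression \cite[Lecture 14]{NSp}.

\emph{(P4)} Fix $\eta>0$. Let $\mathcal{T}$ be a closed subset of the unit sphere with $\E\sup_{u\in\mathcal{T}}g\cdot u\le(1-\eta)\sqrt k$, where $g$ is a standard Gaussian vector. A uniformly random subspace of codimension $k$ misses $\mathcal{T}$ with probability tending to one as $k\to\infty$, uniformly in $\mathcal{T}$ \cite{Gordon}.

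Unless stated otherwise, we now work under the hypothesis that the test vector belongs to class $1$. Then
\begin{equation}\label{model}
X=\Sigma^{1/2}Z+by^T,
\end{equation}
where $Z$ has independent standard normal entries, the $y_k$ with $k\in E$ are independent standard normal and independent of $Z$, and $y_k=0$ for $k\notin E$. We regard $y$ also as a vector in $\R^E$. Define
$$
\xi=(1+p\theta)y-pX^T\Sigma^{-1}b=y-pZ^T\Sigma^{-1/2}b .
$$

\begin{lemma}\label{limits}
Let $f$ be bounded and continuous outside a set of $\mu$--measure zero. In probability and in every $L^k$,
\begin{align*}
\frac{\Tr f(G)}n&\to\int f\,d\rho, &
\frac{y^Tf(G)y}{pn}&\to\int f\,d\mu,\\
\frac{y^Tf(G)\xi}{pn}&\to\int f\,d\rho, &
\frac{\xi^Tf(G)\xi}{pn}&\to(1+p\theta)\int f\,d\rho .
\end{align*}
Moreover $\rho\le(1+p\theta)\mu$.
\end{lemma}

\begin{IEEEproof}
All four quantities have bounded moments, so convergence in probability is enough. Take $f$ continuous first. The first limit follows from (P1) and interlacing. The quantities do not change under $(Z,y)\mapsto(ZO^T,Oy)$ for orthogonal $O$, so only the length of $y$ matters, and $|y|^2/n\to p$.

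For the second limit take $y=|y|e_1$. Let $x_1$ be the first column of $X$ and form $K$ from the other columns. The Schur complement formula gives
$$
\frac1{[(G-\zeta)^{-1}]_{11}}=-\zeta\Big(1+\frac1nx_1^T(K-\zeta)^{-1}x_1\Big).
$$
Here $x_1=\Sigma^{1/2}z_1+|y|b$ is independent of $K$. The normalized quadratic form is therefore $\Tr[(\Sigma/n+p\,bb^T)(K-\zeta)^{-1}]+o_P(1)$. By (P1) and (\ref{MP}), the right side converges to the right side of (\ref{mudef}). Since $\|G\|$ is tight, this proves the second limit and shows that $\mu$ is a probability measure.

For the last two limits give $y$ a uniformly random direction. It is then $1+o_P(1)$ times a vector of law $\mathcal{N}(0,pI)$. Replacing $y$ by that vector changes $G$ by $o_P(1)$ in norm, and changes $y$ and $\xi$ by $o_P(\sqrt n)$. After the replacement, $\xi$ and $X$ are jointly Gaussian and uncorrelated, hence independent, and $\xi\sim\mathcal{N}(0,p(1+p\theta)I)$. Both limits follow, using $(1+p\theta)y=\xi+pX^T\Sigma^{-1}b$.

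For $f\ge0$, the Cauchy--Schwarz inequality applied to the last three limits gives $\int f\,d\rho\le(1+p\theta)\int f\,d\mu$. The extension to discontinuous $f$ follows from weak convergence, with polarization for the third limit.
\end{IEEEproof}

\section{A Commutator Equation and the Score}\label{score}

Define
\begin{align*}
h&=\E[X^T\Sigma^{-1}b\mid G,y],\\
s&=\E[\xi\mid G,y]=(1+p\theta)y-ph .
\end{align*}
The vector $h-\theta y$ is the gradient in $y$ of the log--likelihood of $G$. It is a ratio of integrals over the orthogonal group, and in the eigenbasis of $G$ each of its coordinates may depend on all the eigenvalues and all the coordinates of $y$. In this Section we prove that it is nevertheless almost linear in $y$.

\begin{prop}\label{scoreprop}
For every bounded continuous $\varphi$,
$$
\limsup\frac{\E|s-\varphi(G)y|^2}{pn}\le\int(\varphi-\psi)^2d\mu .
$$
\end{prop}

We integrate by parts in $X$, with $y$ fixed. For a smooth complex $M\times n$ matrix $U(X)$, polynomially bounded together with its derivatives, let $\nabla U$ be its derivative, viewed as a linear map on $M\times n$ matrices, and put
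$$
\cS(U)=\Tr\big(U^T\Sigma^{-1}(X-by^T)\big)-\Tr\,\nabla U .
$$
One integration by parts gives $\E\,\cS(U)=0$. Two give the standard identity
\begin{equation}\label{isometry}
\E|\cS(U)|^2=\E\,\Tr(U^T\Sigma^{-1}\bar U)+\E\,\Tr(\nabla U\,\nabla\bar U).
\end{equation}
We use fields of the form $U=XB(G)$. Writing $B'[\Omega]$ for the derivative of $B$ in the symmetric direction $\Omega$, we have
\begin{equation}\label{gradU}
\nabla U[V]=VB+XB'\big[(X^TV+V^TX)/n\big].
\end{equation}
Define a map on symmetric $n\times n$ matrices by
$$
\cL[\Omega]=GB'[\Omega]+B'[\Omega]^TG .
$$
By cyclicity of the trace,
\begin{equation}\label{div}
\Tr\,\nabla U=M\,\Tr B+\Tr\,\cL .
\end{equation}

\begin{lemma}\label{commutator}
The real matrix $Y=\E[(X-by^T)^T\Sigma^{-1}X\mid G,y]$ satisfies
\begin{equation}\label{comm}
GY-YG=(yh^T-hy^T)G .
\end{equation}
\end{lemma}

\begin{IEEEproof}
Let $J$ be antisymmetric. The derivative of $G$ along the field $XJG$ is $GJG+GJ^TG=0$. By (\ref{div}) the divergence of this field is $(M+n+1)\Tr(JG)=0$. Apply $\E\,\cS(U)=0$ to $U=f(G,y)XJG$, with $f$ an arbitrary smooth function of compact support. We get $\Tr(J^TY^TG)=0$ almost surely. Hence $Y^TG$ is symmetric, that is, $GY=Y^TG$. Finally $Y^T-Y=yh^T-hy^T$ by the definition of $Y$.
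\end{IEEEproof}

Now let $\zeta=x+iw$ with $0<w\le x/2$, and put
$$
R=(G-\zeta)^{-1},\quad T=GR=I+\zeta R,\quad P=GR\bar R .
$$
The next Lemma shows that $h$ is nearly parallel to $y$ within a narrow spectral window. The choice of field is the essential point. It pairs $R$ with $\bar R$ in such a way that the leading term of (\ref{isometry}) contains the holomorphic quantity $\Tr\,TR$, which by (P2) stays of order $n$ as $w\to0$.

\begin{lemma}\label{window}
There is a random vector $d$ with the following two properties. First, if $\Pi$ is the spectral projection of $G$ for a subset of $[x-w,x+w]$, then
\begin{equation}\label{w1}
(y\cdot Py)\,\min_{c\in\R}|\Pi(h-cy)|\le\frac{4w}x|d| .
\end{equation}
Second,
\begin{multline}\label{w2}
\E|d|^2\le\E\Big[(y\cdot Py)\big(Cn\,\Tr\,T\bar T\\
+2|\zeta\,\Tr\,TR|\,\Tr P\big)\Big]+O_\zeta(n^2).
\end{multline}
\end{lemma}

\begin{IEEEproof}
For each $k\le n$ let $U_k=XB$, where
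$$
B=\alpha(G\beta)^T,\qquad\alpha=Ry,\qquad\beta=\bar Re_k .
$$
Put $d_k=\E[\cS(U_k)\mid G,y]$.

For symmetric $Q$ define $\cM_{Q,u,v}[\Omega]=Q\Omega uv^T+vu^T\Omega Q$. An orthonormal basis $\Omega^i$ of the real symmetric matrices satisfies $\sum_i\Omega^i_{jk}\Omega^i_{lm}=(\delta_{jl}\delta_{km}+\delta_{jm}\delta_{kl})/2$. It follows that
\begin{equation}\label{tr1}
\Tr\,\cM_{Q,u,v}=(\Tr Q)(u\cdot v)+v^TQu
\end{equation}
and
\begin{multline}\label{tr2}
\Tr(\cM_{Q,u,v}\cM_{Q',u',v'})=(\Tr\,QQ')(u\cdot v')(v\cdot u')\\
+O\big(\|Q\|\,\|Q'\|\,|u|\,|v|\,|u'|\,|v'|\big).
\end{multline}
Differentiating $B$ gives
$$
B'[\Omega]=-R\Omega\alpha(G\beta)^T-\bar\zeta\alpha(\bar R\Omega\beta)^T,
$$
and therefore
\begin{equation}\label{Lform}
\cL=-\cM_{T,\alpha,G\beta}-\cM_{\bar\zeta\bar R,\beta,G\alpha}.
\end{equation}

\emph{Proof of (\ref{w1}).} We have $\alpha\cdot G\beta=(Py)_k$. By (\ref{div}) and (\ref{tr1}), $\Tr\,\nabla U_k=(\Delta Py)_k$, where
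\begin{align*}
\Delta&=(M-\Tr\,T-\bar\zeta\,\Tr\bar R)I-T-\bar\zeta\bar R\\
&=\big(M-n-1-2\,\mathrm{Re}(\zeta\,\Tr R)\big)I-2\,\mathrm{Re}(\zeta R).
\end{align*}
This matrix is real and commutes with $G$. Since $P=\bar TR$, we obtain
$$
d=\bar Tz,\qquad z=(Y-\Delta)Ry .
$$
Now
$$
(G-\zeta)z=(GY-YG)Ry+(Y-\Delta)y,
$$
and the last term is real. Take imaginary parts, and use (\ref{comm}) together with $G\,\mathrm{Im}R=wP$:
$$
\mathrm{Im}\big((G-\zeta)z\big)=w\big[(h\cdot Py)y-(y\cdot Py)h\big].
$$
An eigenvalue $\lambda\in[x-w,x+w]$ satisfies $|\lambda-\zeta|^2/\lambda\le4w^2/x$. Hence $|\Pi(G-\zeta)z|\le(4w^2/x)|d|$, and (\ref{w1}) follows.

\emph{Proof of (\ref{w2}).} By Jensen's inequality it is enough to sum (\ref{isometry}) over $k$. Since $X^T\Sigma^{-1}X\le CnG$, the first term of (\ref{isometry}) contributes at most $Cn(y\cdot Py)\Tr\,T\bar T$. By (\ref{gradU}) and cyclicity,
$$
\Tr(\nabla U_k\nabla\bar U_k)=M\,\Tr(B\bar B)+2\,\mathrm{Re}\,\Tr\,\cL_1+\Tr(\cL\bar\cL),
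$$
where $\cL_1[\Omega]$ is the sum of $G\bar B'[\Omega]B$ and its transpose.

In what follows the implied constants may depend on $\zeta$. The matrices $R$ and $T$ are bounded, $\alpha$ and $G\alpha$ have norm $O(|y|)$, and $\beta$ and $G\beta$ have norm $O(1)$. Put $\omega_k=\alpha\cdot G\bar\beta=(RTy)_k$. Call a term \emph{small} if it is $O(n|\omega_k|^2+|y|^2)$. Small terms contribute $O(n^2)$ after summing over $k$ and taking expectations.

The term $M\,\Tr(B\bar B)=M|\omega_k|^2$ is small. Next,
$$
G\bar B'[\Omega]B=-\omega_k\bar T\Omega\bar\alpha(G\beta)^T-\zeta(\bar\beta^T\Omega R\alpha)\,G\bar\alpha(G\beta)^T .
$$
By (\ref{tr1}), the first part contributes $-|\omega_k|^2\Tr\bar T+O(|y|^2)$ to $\Tr\,\cL_1$. The second part is a map of rank one and norm $O(|y|^2)$. So $\Tr\,\cL_1$ is small.

Finally, expand $\Tr(\cL\bar\cL)$ using (\ref{Lform}) and (\ref{tr2}). The remainders are small. Pairing each summand of (\ref{Lform}) with its own conjugate gives $|\omega_k|^2\Tr\,T\bar T$ and $|\zeta\omega_k|^2\Tr\,R\bar R$, which are small. The two mixed pairings give
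$$
2\,\mathrm{Re}(\zeta\,\Tr\,TR)\,(y\cdot Py)\,P_{kk}.
$$
Summing over $k$ proves (\ref{w2}).
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition \ref{scoreprop}]
Fix $\eta>0$ and $x_0\in(0,\eta)$. Choose a finite union $\mathcal{K}\subset\mathcal{O}\cap(x_0,\infty)$ of compact intervals such that $\rho((x_0,\infty)\setminus\mathcal{K})\le\eta$. For small $w$, cut $\mathcal{K}$ into $O_{\mathcal{K}}(1/w)$ intervals of length at most $2w$. We choose $x_0$ and all endpoints not to be atoms of $\mu$. Write $\Pi_I$ for the spectral projection of $G$ for a set $I$.

Let $I$ be one of the intervals, let $x$ be its midpoint, and put
$$
j=\int\frac{\lambda}{|\lambda-\zeta|^{2}}\,d\mu(\lambda).
$$
By Lemma \ref{limits}, $y\cdot Py/(pn)\to j$. Also $j\ge1/(C_{\mathcal{K}}w)$, because $\mu\ge\rho/(1+p\theta)$ and the density of $\rho$ is bounded below near $\mathcal{K}$. By (P2), the limits of $n^{-1}\Tr\,T\bar T$ and $n^{-1}\Tr P$ are at most $C_{\mathcal{K}}/w$. The limit of $n^{-1}\Tr\,TR$ is $m+\zeta m'$, which is bounded by $C_{\mathcal{K}}$. Thus (\ref{w2}) gives $\limsup n^{-3}\E|d|^2\le C_{\mathcal{K}}\,j/w$.

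Use (\ref{w1}) on the event $y\cdot Py\ge pnj/2$. Its complement is negligible, since $|h|^2/n$ is uniformly integrable. We get
\begin{equation}\label{resid}
\limsup\frac1n\E\min_c|\Pi_I(s-cy)|^2\le\frac{C_{\mathcal{K}}\,w}{j}\le C_{\mathcal{K}}\,w^2 .
\end{equation}
For $I_0=(-\infty,x_0]$ we have $|\Pi_{I_0}X^T\Sigma^{-1}b|^2\le nx_0|\Sigma^{-1}b|^2$. So for $I_0$ the left side of (\ref{resid}) is at most $C\eta$.

For any of these intervals, including $I_0$, with $\mu(I)>0$,
$$
|\Pi_Is|^2=\frac{(s\cdot\Pi_Iy)^2}{|\Pi_Iy|^2}+\min_c|\Pi_I(s-cy)|^2 .
$$
Since $s\cdot\Pi_Iy=\E[\xi\cdot\Pi_Iy\mid G,y]$, Lemma \ref{limits} shows that the first term, divided by $pn$, converges in probability to
$$
\frac{\rho(I)^2}{\mu(I)}\le\int_I\psi^2d\mu .
$$
The convergence also holds in $L^1$, because that term is at most $|s|^2$.

The rest of the real line, $I'$, which includes $I_0$ if $\mu(I_0)=0$, has $\rho(I')\le\eta$. There we use $\E|\Pi_{I'}s|^2\le\E|\Pi_{I'}\xi|^2\le(C\eta+o(1))n$. Adding the pieces,
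$$
\limsup\frac{\E|s|^2}{pn}\le\int\psi^2d\mu+C_{\mathcal{K}}w+C\eta .
$$
Let $w\to0$ and then $\eta\to0$. To finish, expand $|s-\varphi(G)y|^2$. By Lemma \ref{limits},
$$
\frac{\E\,s\cdot\varphi(G)y}{pn}\to\int\varphi\psi\,d\mu,\qquad
\frac{\E|\varphi(G)y|^2}{pn}\to\int\varphi^2d\mu ,
$$
which completes the proof.
\end{IEEEproof}

The bounded function $\psi$ can be approximated in $L^2(\mu)$, and hence in $L^2(\rho)$, by uniformly bounded nonnegative functions from our countable family. By a diagonal argument we can therefore fix a sequence $\varphi_n$ in that family such that $A=\varphi_n(G)$ has bounded norm,
\begin{equation}\label{diag}
\E|s-Ay|^2=o(n),
\end{equation}
and the eigenvalue distribution of $A$ converges in probability to the law $\pi$ of $\psi$ under $\rho$. The sequence $\varphi_n$ may be taken to change as slowly as we wish.

\section{Asymptotic Results for the Compression}\label{asymp}

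Let $a$ and $F$ be as in (\ref{aF}) for this law $\pi$, so that $a(t)=\int(\psi+t)^{-1}d\rho$. Definition (\ref{rstar}) says that $qr_*$ is the largest $t\ge0$ with $F(t)\ge q$. The equation $F(t)=q$ is the asymptotic equation of \cite{MTS} for the eigenvalue that $\mathrm{invcov}$ assigns to the null space, here applied to the indefinite matrix $A-qI$.

\begin{lemma}\label{concave}
We have $F(t)\uparrow q$ and $a(t)\to1/(1+r_*)$ as $t\downarrow qr_*$. Moreover, $r_*>0$ if and only if (\ref{threshold}) holds, and in that case $\sup_{t>0}F(t)>q$.
\end{lemma}

\begin{IEEEproof}
The Cauchy--Schwarz inequality gives $2a'^2\le aa''$, so $F$ is concave. It is real analytic on $(0,\infty)$, it tends to $-\infty$, and
$$
F(0+)=\frac q{\mu(\psi>0)}\ge q .
$$
Hence $r_*$ is well defined, $F\ge q$ on $(0,qr_*]$, and $F<q$ and decreasing on $(qr_*,\infty)$. The two limits follow. An analytic function that tends to $-\infty$ is not constant on any interval. Therefore $r_*>0$ if and only if $\sup F>q$.

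If $\mu(\psi=0)>0$, this holds because $F(0+)>q$. Otherwise $F(0+)=q$, and by concavity it holds exactly when
$$
F'(0+)=q\int\psi^{-2}d\rho-1=q\big(1+\chi^2(\mu\|\rho)\big)-1
$$
is positive. This is (\ref{threshold}).
\end{IEEEproof}

Define the $L\times L$ matrix
$$
\Gamma=\frac1p\,(A_E-qI_L).
$$

\begin{lemma}\label{gamma}
The eigenvalue distribution of $\Gamma$ converges in probability to a law $\kappa$ on $(0,\infty)$ with
\begin{equation}\label{invmoment}
\int\frac{d\kappa(x)}x=\frac1{1+r_*}.
\end{equation}
If $r_*>0$, there is $\delta_0>0$ such that the second smallest eigenvalue of $\Gamma$ exceeds $\delta_0$ with probability tending to one.
\end{lemma}

\begin{IEEEproof}
Let $A'$ be the compression of $A$ to $y^\perp$, and let $A''$ be its compression to $\R^E\cap y^\perp$. Given $y$, the law of $G$ is invariant under orthogonal maps that fix $y$. So the spectrum of $A''$ is distributed as that of the compression of $A'$ to an independent, uniformly random subspace of $y^\perp$ of codimension $N_0$. By interlacing and (P3), the eigenvalue distributions of $A''$ and $A_E$ both converge to $\kappa_0$.

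Fix $t>0$ and $\eta\in(0,1)$, and let
$$
\mathcal{T}=\big\{u\in y^\perp:\ |u|=1,\ u^T(A'+t)u\le(1-\eta)q/a(t)\big\}.
$$
By the Cauchy--Schwarz inequality, the square of the Gaussian width of $\mathcal{T}$ is at most
$$
\frac{(1-\eta)q}{a(t)}\,\Tr(A'+t)^{-1}=(1-\eta+o_P(1))N_0 .
$$
By (P4) the random subspace misses $\mathcal{T}$ with probability tending to one. Since $\eta$ is arbitrary, the smallest eigenvalue of $A''$ is at least $F(t)-o_P(1)$. So is the second smallest eigenvalue of $A_E$. With Lemma \ref{concave} this proves the last assertion, and it shows that $\kappa_0$ is supported in $[q,\infty)$.

Both sides of (\ref{free}) are therefore analytic for $t>qr_*$, so (\ref{free}) holds on that whole interval. Let $t\downarrow qr_*$. By monotone convergence,
$$
\int\frac{d\kappa_0(x)}{x-q}=\frac1{p(1+r_*)} .
$$
This is (\ref{invmoment}) for the image $\kappa$ of $\kappa_0$ under $x\mapsto(x-q)/p$. In particular $\kappa$ has no atom at zero.
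\end{IEEEproof}

\section{Exact Formula for the Optimal Error}\label{exact}

The matrix $\Gamma$ plays the role of the posterior precision of the waveform. It may be nearly singular, so we reveal the part of $y$ that lies in its lowest eigenspaces and show that the rest looks Gaussian.

Fix $\delta>0$, not an atom of $\kappa$, with $\kappa((\delta,\infty))>0$. Define
\begin{align*}
y^\flat&=\mathbf{1}_{(-\infty,\delta)}(\Gamma)\,y, & y^\sharp&=y-y^\flat,\\
\Gamma^\sharp&=\Gamma^{-1}\mathbf{1}_{[\delta,\infty)}(\Gamma), & v&=\int_{(\delta,\infty)}\frac{d\kappa(x)}x ,
\end{align*}
where the inverse is taken only on the indicated eigenspaces. By Lemma \ref{gamma}, $0<v\le1$ and $v\uparrow1/(1+r_*)$ as $\delta\downarrow0$.

\begin{prop}\label{posterior}
Let $g$ be an independent standard normal variable. The total variation distance between the laws of
$$
(G,y^\flat,y^\sharp_n)\quad\text{and}\quad(G,y^\flat,\sqrt v\,g)
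$$
tends to zero. Moreover $y^\flat_n$ converges in law to $\mathcal{N}(0,1-v)$, and $|y^\flat|^2/L\to1-v$ in probability.
\end{prop}

\begin{IEEEproof}
By (\ref{model}), the gradient in $y\in\R^E$ of minus the logarithm of the joint density of $(X,y)$ is the restriction to $E$ of $(1+\theta)y-X^T\Sigma^{-1}b$. Its conditional mean given $(G,y)$ is the restriction of $(s-qy)/p$. By (\ref{diag}) this equals
$$
\Gamma y+e,\qquad\text{with }\ \E|e|^2=o(n).
$$

Let $\hat u\in\R^E$ be a unit vector that is a function of $G$. Moving $y$ in the direction $\Gamma^\sharp\hat u$, with $X$ fixed, changes neither $G$ nor $y^\flat$. Integrate by parts in this direction, and use $\Gamma^\sharp\Gamma y=y^\sharp$. For $f=f(\hat u\cdot y^\sharp;G,y^\flat)$ we obtain
\begin{equation}\label{stein}
\E\big[(\hat u\cdot y^\sharp+\hat u\cdot\Gamma^\sharp e)f\big]=\E\big[(\hat u\cdot\Gamma^\sharp\hat u)f'\big].
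\end{equation}
Here $f'$ is the derivative in the first argument, and only measurability is needed in the others.

Take $\hat u=e_n$. The law of $(G,y)$ is invariant under the orthogonal group of $\R^E$, and $\Gamma^\sharp$, $e$ and $y^\flat$ transform equivariantly. Hence
$$
\E(\Gamma^\sharp e)_n^2=\frac{\E|\Gamma^\sharp e|^2}L\to0 .
$$
For the same reason $\Gamma^\sharp_{nn}-L^{-1}\Tr\,\Gamma^\sharp\to0$ in $L^2$, while $L^{-1}\Tr\,\Gamma^\sharp\to v$ by Lemma \ref{gamma}. Thus
$$
\big|\E[y^\sharp_nf-vf']\big|\le o(1)\big(\|f\|_\infty+\|f'\|_\infty\big),
$$
uniformly in $f$. For a test function with values in $[0,1]$, the solution of Stein's equation for $\mathcal{N}(0,v)$ and its derivative are bounded in terms of $v$ alone \cite[Lemma 2.4]{CGS}. Solving that equation for each value of $(G,y^\flat)$ proves the first assertion.

The variable $y_n=y^\flat_n+y^\sharp_n$ is standard normal, so the second assertion follows by taking characteristic functions. By invariance,
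$$
\E(y^\flat_n)^2=\frac{\E|y^\flat|^2}{L},\qquad
\E(y^\flat_n)^4=\frac{3\,\E|y^\flat|^4}{L(L+2)} .
$$
These moments converge to those of $\mathcal{N}(0,1-v)$, because the same invariance and $|y^\flat|\le|y|$ bound all higher moments. The third assertion follows.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{main}]
Part (c) is in Lemma \ref{concave}. For the other two parts we first express the error of an arbitrary invariant classifier in terms of $y^\flat_n$.

For $0\le\sigma\le1$ let $\PP_\sigma$ be the model (\ref{model}) with $y_n\sim\mathcal{N}(0,\sigma^2)$. The test vector belongs to class $0$ under $\PP_0$, and to class $1$ under $\PP_1=\PP$. The laws of $X$ under $\PP_\sigma$ and $\PP_0$ differ by at most $C\theta\sigma^2$ in total variation. For $\sigma>0$ the density of $\PP_\sigma$ with respect to $\PP$ is the bounded function
$$
\sigma^{-1}\exp\big(-(\sigma^{-2}-1)y_n^2/2\big).
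$$
By Proposition \ref{posterior} we may integrate out $y^\sharp_n$ as an independent $\mathcal{N}(0,v)$ variable. This gives $\E_\sigma D=\E[D\,W_\sigma(y_n^\flat)]+o(1)$, where
$$
W_\sigma(x)=v_\sigma^{-1/2}\exp\Big(-\frac{(1-\sigma^2)x^2}{2v_\sigma}\Big)
$$
and $v_\sigma=\sigma^2+(1-\sigma^2)v$. As $\sigma\to0$, $W_\sigma$ converges uniformly to $W(x)=v^{-1/2}e^{-x^2/2v}$. Hence, uniformly over all invariant classifiers,
\begin{equation}\label{key}
2P_e(D)=\E\big[1-D+D\,W(y^\flat_n)\big]+o(1).
\end{equation}

\emph{Part (a).} By (\ref{key}) and Proposition \ref{posterior},
$$
\liminf2P_e(D)\ge\E\min\big(1,W(\sqrt{1-v}\,g)\big).
$$
If $v=1$, the right side is $1$. If $v<1$, then $W$ is the density of $\mathcal{N}(0,v(1-v))$ with respect to $\mathcal{N}(0,1-v)$. The ratio of these variances is $v$. In both cases the right side equals $2\,\err(1/v-1)$. Let $\delta\downarrow0$.

\emph{Part (b).} Suppose first that $r_*>0$ and take $\delta<\delta_0$, so that $v=1/(1+r_*)<1$. With probability tending to one, $\Gamma$ has at most one eigenvalue below $\delta$, by Lemma \ref{gamma}. It also has at least one, because $|y^\flat|^2/L\to1-v>0$. On this event $y^\flat=(u\cdot y)u$, where $u$ is the eigenvector in (\ref{rule}) for $\varphi=\varphi_n$. Therefore
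$$
(y^\flat_n)^2=(1-v+o_P(1))\,Lu_n^2 .
$$
The integrand in (\ref{key}) is minimized by declaring class $1$ when $W(y^\flat_n)<1$, that is, when $(y_n^\flat)^2>v\log(1/v)$. We have
$$
\frac{v\log(1/v)}{1-v}=c(r_*),
$$
and the limit law of $y^\flat_n$ has no atoms. So for any rational $c_n\to c(r_*)$ the rule $D_{\varphi_n,c_n}$ agrees with the minimizer with probability tending to one. By (\ref{key}) its error tends to $\err(r_*)$. If $r_*=0$, we use instead a constant $\varphi$, which always declares class $0$ and has error $1/2$.

Removing $\lceil\sqrt n\rceil$ vectors from each class does not change our assumptions or their limits. Apply the preceding paragraph to the reduced training set, letting $(\varphi_n,c_n)$ change so slowly that it is among the first $n$ pairs of the enumeration. Given the reduced training set, the vectors that were set aside are independent test vectors. By Hoeffding's inequality, the validation errors of all $n$ rules are within $O(n^{-1/4}\sqrt{\log n})$ of their conditional error probabilities, with probability tending to one. Hence $\limsup P_e(\widehat D)\le\err(r_*)$, and part (a) gives equality.
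\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary \ref{wave}]
(i) Take $f=\hat u\cdot y^\sharp$ in (\ref{stein}). We get
$$
\E(\hat u\cdot y^\sharp)^2\le\delta^{-1}+\delta^{-1}\big(\E|y|^2\,\E|e|^2\big)^{1/2}=o(n).
$$
So $|\hat u\cdot y|\le|y^\flat|+o_P(\sqrt n)$. Apply Proposition \ref{posterior} and let $\delta\downarrow0$. If $r_*>0$, the proof of part (b) shows that $(u\cdot y)^2/L\to r_*/(1+r_*)$.

(ii) Add $\lceil\sqrt n\rceil$ training vectors to each class, and use them only to choose a threshold for $(f\cdot x)^2$ that minimizes the number of mistakes. The resulting classifier is invariant. Given $f$, the variable $f\cdot x$ is Gaussian in each class, and the ratio of its two variances tends to $1+r$. By the Dvoretzky--Kiefer--Wolfowitz inequality the error tends to $\err(r)$. Part (a) now gives $r\le r_*$.
\end{IEEEproof}

\section{Comments}

For a signal of rank one in unknown colored noise, Theorem \ref{main} determines what can be learned from singular sample covariances. Three limitations should be stated. The data are real and Gaussian. The result is asymptotic and gives no rate. The search over filters in $\widehat D$ takes polynomial time, but it was chosen for the simplicity of its analysis, and a direct estimate of $\psi$ would be preferable in practice.

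Two questions remain open. The first concerns covariances that differ by a matrix of higher rank, for which we expect $\psi$ and $r_*$ to become matrices. The second concerns detection. Below the threshold (\ref{threshold}) we have shown that no invariant method can classify a new vector better than by guessing, or correlate with the waveform. We have not shown that it is impossible to detect, from the whole training set, that the two classes differ.

\end{document}
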